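\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sO}{\mathscr O}
\newcommand{\sR}{\mathscr R}
\newcommand{\sX}{\mathscr X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}

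\title[On the failure of the characterization of abelian varieties]{Plurigenera and irregularity do not characterize abelian varieties in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Over the complex numbers, the first few plurigenera $P_m(X)=h^0(X,\omega_X^m)$ of a variety impose strong restrictions on its Albanese morphism. The best known statement of this kind is the following application of the generic vanishing theorem of M.~Green and R.~Lazarsfeld \cite{GL87}. It was proven in \cite{EL97} and \cite{CH01}, following earlier results of Y.~Kawamata \cite{Kaw81} and J.~Koll\'ar \cite{Kol86,Kol95}.

\begin{thm}\label{CH}
Let $X$ be a smooth complex projective variety with $P_1(X)=P_2(X)=1$. Then the Albanese morphism of $X$ is surjective. If moreover $\dim\Alb X=\dim X$, then $X$ is birational to an abelian variety.
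\end{thm}

C.~Hacon and S.~Kov\'acs showed that generic vanishing fails in characteristic $p>0$ \cite{HK12} (see also \cite{Fil18}). This left open whether its geometric consequences survive, and several of them have since been recovered under additional hypotheses \cite{HP16,HPZ19,Bau25}. In this paper we show that \eqref{CH} is false in every positive characteristic, and that it cannot be repaired by using more plurigenera.

\begin{notation}\label{not}
From now on $k$ is an arbitrary algebraically closed field of characteristic $p>0$, and all varieties are defined over $k$. A \emph{fibration} is a projective morphism $f:X\to Y$ with $f_*\sO_X=\sO_Y$. The \emph{irregularity} of a smooth projective variety $X$ is $\dim \Alb X$. In all our examples the Picard scheme is reduced, so this number also equals $h^1(X,\sO_X)$ and $\frac12b_1(X)$.
\end{notation}

\begin{thm}\label{t-1}
For every integer $N\geq 1$ there exist smooth projective varieties $X$ of general type, whose Albanese image is a curve of genus at least $2$, such that
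$$P_1(X)=P_2(X)=\dots=P_N(X)=1.$$
Moreover,
\begin{itemize}
\item there are such varieties of a fixed dimension and of arbitrarily large irregularity, and
\item there are such varieties with $\dim \Alb X=\dim X$.
\end{itemize}
\end{thm}

If $f:X\to C$ is a fibration from a complex projective manifold to a curve of genus $g$ and $f_*\omega_X$ is a line bundle, then its degree is at least $2g-2$ \cite{Fuj78}. We deduce \eqref{t-1} from the fact that in characteristic $p$ \emph{every} ample line bundle occurs, and for all pluricanonical sheaves simultaneously.

\begin{thm}\label{t-2}
Let $C$ be a smooth projective curve of genus $g\geq 2$ and let $L$ be a line bundle of positive degree on $C$.
\begin{enumerate}
\item There exist a smooth projective variety $X$ and a fibration $f:X\to C$ with an isomorphism of graded algebras
$$\bigoplus_{m\geq 0}f_*\omega_X^m\simeq\bigoplus_{m\geq 0}L^m .$$
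It factors through a birational morphism $X\to X_0$ and a fibration $f_0:X_0\to C$, where $X_0$ is projective, has Gorenstein, canonical and strongly $F$-regular singularities, and $\omega_{X_0}\simeq f_0^*L$.
\item Given $N\geq 1$, for every sufficiently large even $n$ there exist a smooth projective variety $X$ of general type and dimension $n$, and a fibration $f:X\to C$, such that $f_*\omega_X^m\simeq L^m$ for $0\leq m\leq N$.
\end{enumerate}
In both cases $R^1f_*\sO_X=0$, and $\Alb X$ is the Jacobian of $C$.
\end{thm}

In particular, the section ring of any ample line bundle on $C$ is the canonical ring of a smooth projective variety. Combined with a theorem of S.~Ejiri and Zs.~Patakfalvi \cite{EP23}, this determines exactly what is left of the canonical bundle formula over $C$.

\begin{cor}\label{c-1}
Let $L$ be a line bundle on a smooth projective curve $C$ of genus at least $2$. There is a fibration $f_0:X_0\to C$ from a strongly $F$-regular projective variety with $\omega_{X_0}\simeq f_0^*L$ if and only if $\deg L>0$.
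\end{cor}

\begin{rem}
Apply (\ref{t-2}.1) with $\deg L=1$, let $\lambda:X\to J$ be the Albanese morphism, and let $1\leq m\leq g-2$. By Riemann--Roch, $H^1(J,\lambda_*\omega_X^m\otimes\alpha)\neq0$ for \emph{every} $\alpha\in\Pic^0(J)$. The locus of those $\alpha$ for which $H^0(X,\omega_X^m\otimes\lambda^*\alpha)\ne0$ is a copy of the Brill--Noether locus $W_m(C)$, which is not a translate of an abelian subvariety. Thus generic vanishing for pluricanonical sheaves \cite{PS14} and the linearity of their support loci \cite{Lai11} both fail, for each $m\geq1$, on varieties that have a good minimal model.
\end{rem}

\begin{rem}
J.~Baudin proved that the Albanese morphism is surjective if $P_2(X)=1$ and the Cartier operator is not nilpotent on $H^0(X,\omega_X)$ \cite{Bau25}. By \eqref{t-1}, the second hypothesis cannot be weakened to $P_1(X)=1$. The case of surfaces is treated in \cite{BM26}, where the characterization by $P_1=P_2=1$ and $h^1(\sO_X)=2$ is shown to hold for $p\geq7$ and to fail for $p\leq5$.

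The dimension of our examples depends on $p$ and $N$, and their Albanese fibers are singular. They do not decide whether Kawamata's non-effective theorem, that $\kappa(X)=0$ implies surjectivity of the Albanese morphism, holds in characteristic $p$.
\end{rem}

\begin{rem}
The negativity we use goes back to M.~Raynaud \cite{Ray78} (see also \cite{Muk13}), and its effect on the canonical bundle formula appears in \cite{Wit21}. The closest earlier construction is that of \cite{CEKZ21}, where negativity is accumulated by taking fiber products of Raynaud surfaces until the Kodaira dimension becomes $-\infty$. Here we accumulate it on a \emph{Fano} fibration, and we stop just before the singularities cease to be canonical. This cancels all but an arbitrarily small fraction of $K_C$. The rank two bundles in \eqref{l-V} are instances of the Frobenius-projective structures studied in \cite{Hos20}. Using large weights to suppress plurigenera is a known device, cf.\ \cite{BPT13}.
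\end{rem}

\section{Preliminaries}

For a vector bundle $E$ we write $\P(E)=\Proj\Sym E$. We often omit pullbacks of line bundles and divisors from the notation. We will use the fact that every smooth projective curve over $k$ admits a finite separable morphism to $\P^1$ that is everywhere tamely ramified. This is \cite[8.1]{Ful69} for $p>2$ and \cite[1.1]{SY20} for $p=2$.

\begin{lem}\label{l-pic}
Let $f:X\to C$ be a fibration from a smooth projective variety to a smooth curve with $R^1f_*\sO_X=0$. Then $f^*:\Pic^0(C)\to\Pic^0(X)$ is an isomorphism of group schemes. In particular, the Albanese morphism of $X$ is the composition of $f$ with that of $C$.
\end{lem}

\begin{proof}
The equality $f_*\sO_X=\sO_C$ persists after taking the product with any $k$-scheme. Hence $f^*$ is a monomorphism, and so a closed immersion. Its source is smooth, its target is connected, and their tangent spaces have the same dimension because $H^1(X,\sO_X)=H^1(C,\sO_C)$.
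\end{proof}

\begin{lem}\label{l-bertini}
Let $\Gamma$ be a finite group of order prime to $p$ acting on a projective variety $W$, and let $\sA$ be an ample $\Gamma$-linearized line bundle. Let $W_1,\dots,W_s$ be smooth, locally closed, $\Gamma$-stable subschemes. Then for every sufficiently large multiple $D$ of $|\Gamma|$ there is an invariant section $\sigma$ of $\sA^D$ such that, for each $i$, the differential of $\sigma|_{W_i}$ is nonzero at every zero of $\sigma|_{W_i}$.
\end{lem}

\begin{proof}
The bundle $\sA^{|\Gamma|}$ descends to an ample line bundle on $W/\Gamma$, so we may assume that $\sA^D$ descends to a very ample one. For a subgroup $\Gamma'$, let $W_{i,\Gamma'}$ be the locus of points of $W_i$ with stabilizer $\Gamma'$. It is smooth because $\Gamma'$ is linearly reductive. For the same reason, at each of its closed points $y$ the map
$$\widehat\sO_{W/\Gamma,\,\bar y}=\widehat\sO_{W,y}^{\,\Gamma'}\to\widehat\sO_{W_{i,\Gamma'},\,y}$$
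is surjective. Hence vanishing to second order at $y$ along $W_{i,\Gamma'}$ imposes $\dim_y W_{i,\Gamma'}+1$ independent conditions on invariant sections of $\sA^D$. By the usual dimension count, a general invariant section does this at no point of any $W_{i,\Gamma'}$.
\end{proof}

\begin{lem}\label{l-quot}
Let $\sX$ be a smooth, connected, separated Deligne--Mumford stack of finite type whose stabilizers are abelian of order prime to $p$. Let $\psi:\sX\to\overline X$ be its coarse moduli space, and assume that $\overline X$ is projective. Assume also that every element $\eta\neq1$ of every stabilizer has at least $\ord(\eta)$ eigenvalues different from $1$ on the tangent space, counted with multiplicity.

Then $\psi$ is an isomorphism in codimension one, and there is a projective resolution $\rho:X\to\overline X$ with
$$\rho_*\omega_X^m=\psi_*\omega_{\sX}^m\quad\text{for }m\geq0,\qquad R^i\rho_*\sO_X=0\quad\text{for }i>0.$$
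\end{lem}

\begin{proof}
The fixed locus of an element $\eta\neq1$ has codimension at least $2$, which gives the first claim. By \cite[Theorem 1.2]{Ber17}, a sequence of blow-ups and root constructions transforms $\sX$ into a stack with smooth coarse space $X$. A root construction does not change the coarse space, and a blow-up induces a projective morphism of coarse spaces. So $\rho:X\to\overline X$ is a projective resolution.

The two remaining claims are \'etale local on $\overline X$ and do not depend on the resolution; for $R^i\rho_*\sO_X$ this is \cite[Theorem 1]{CR11}. We may therefore assume that $\overline X=\A^n/H$ for a diagonal group $H$ and that $\rho$ is toric. Then $R^i\rho_*\sO_X=0$ for $i>0$.

The toric variety $\A^n/H$ is given by the positive orthant and an overlattice of $\mathbb Z^n$ with quotient $H$. A nonzero lattice point of the orthant either lies in $\mathbb Z^n$, or maps to some $\eta\ne1$ and then has at least $\ord(\eta)$ coordinates that are $\geq1/\ord(\eta)$. In both cases the sum of its coordinates is at least $1$. Thus all discrepancies of $\rho$ are non-negative, and $\rho_*\omega_X^m=\omega_{\overline X}^{[m]}=\psi_*\omega_\sX^m$.
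\end{proof}

\section{Examples}

\begin{notation}\label{not-2}
Let $C$, $g$ and $L$ be as in \eqref{t-2}. Fix a tamely ramified morphism $\theta:C\to\P^1$. Let $R\subset C$ be its set of ramification points, and let $i_c$ be the ramification index at $c\in R$. Fix a power $q$ of $p$ with
$$q>2(2g+|R|),$$
and let $F$ denote the $q$-th power absolute Frobenius morphism.
\end{notation}

\begin{ex}\label{e-B}
We construct a cyclic cover $\beta:B\to C$, whose group $\Gamma$ has odd order $e$ prime to $p$, such that all ramification indices of $\theta\circ\beta$ are congruent to $1$ modulo $q$.

For each $c\in R$ choose an odd integer $e_c>1$ with $i_ce_c\equiv1 \pmod q$. Let $e$ be a positive power of $\prod e_c$ with $e\equiv1\pmod q$. Choose two distinct points $c',c''\in C\setminus R$. Since $e$ is odd, every residue modulo $e$ is a sum of two units. So there are integers $e',e''$ prime to $e$ such that the degree of
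$$\sum_{c\in R}\frac e{e_c}\,c+e'c'+e''c''$$
is divisible by $e$. As $\Pic^0(C)$ is divisible, this divisor is congruent modulo $e$ to the divisor of a rational function.

Let $B$ be the cover obtained by extracting an $e$-th root of this function. It has ramification index $e_c$ over $c\in R$ and $e$ over $c'$ and $c''$, and it is \'etale elsewhere. It therefore has the required properties.

Put $L_B=\beta^*L$. By the Hurwitz formula $0<\deg K_B<e(2g+|R|)$. Since $\deg L_B\geq e$, we obtain
\begin{equation}\label{eq-slack}
\deg L_B>\frac2q\deg K_B .
\end{equation}
\end{ex}

\begin{lem}\label{l-V}
There exist a $\Gamma$-linearized vector bundle $V$ of rank $2$ on $B$ and a $\Gamma$-stable line subbundle $\Lambda\subset F^*V$ with the following properties.
\begin{enumerate}
\item Locally on $B$ there are a basis $x,w$ of $V$ and a function $t$, with $dt$ nowhere zero, such that $\Lambda$ is generated by $F^*x+tF^*w$.
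\item $q\deg V=2\deg\Lambda-\deg K_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda\subset\sO_B^{\oplus2}=F^*\sO_B^{\oplus2}$ be the pullback of $\sO_{\P^1}(-1)\subset\sO_{\P^1}^{\oplus2}$ by $\theta\circ\beta$. Let $b\in B$ be a closed point, let $\varpi$ be a uniformizer at $b$, and let $1+qr_b$ be the ramification index of $\theta\circ\beta$ at $b$.

As $k$ is perfect, there is a basis $x,w_0$ of $k^2$ such that $F^*x$ spans the fiber of $\Lambda$ at $b$. Near $b$ the bundle $\Lambda$ is generated by $F^*x+t_0F^*w_0$, where $t_0$ is the pullback of an affine coordinate on $\P^1$ and vanishes at $b$. Thus $t_0=\varpi^{qr_b}t$, where $t$ is again a uniformizer.

Define $V\subset\sO_B^{\oplus2}$ by requiring its stalk at each $b$ to be generated by $x$ and $w=\varpi^{r_b}w_0$. This stalk depends only on the line $kx$ and on $r_b$, so $V$ is well defined and $\Gamma$-stable. We have $F^*x+t_0F^*w_0=F^*x+tF^*w$, which proves (1). Finally $\deg V=-\sum r_b$ and $\deg\Lambda=-\deg(\theta\circ\beta)$, so (2) is the Hurwitz formula for $\theta\circ\beta$.
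\end{proof}

\begin{ex}\label{e-Z}
Let $r=q+2$ and $\pi:P=\P(V^{\oplus r})\to B$, so that $\dim P=2r$. For each copy of $V$, consider the composition $\pi^*\Lambda\to F^*\pi^*V\to F^*\sO_P(1)=\sO_P(q)$. These give sections
$$s_1,\dots,s_r\in H^0(P,\sO_P(q)\otimes\Lambda^{-1}).$$
Let $x_i,w_i$ be the homogeneous coordinates given by a basis as in \eqref{l-V} of the $i$-th copy of $V$. Then $s_i=x_i^q+tw_i^q$.

Let $\fa\subset\sO_P$ be the ideal of the common zeros of the $s_i$, and set $\fa_j=\fa+(\sqrt\fa)^j$. Let $Z_0$ be the normalized blow-up of $\fa$, and let $\mu:Z\to P$ be the normalized blow-up of $\fa\cdot\fa_1\cdots\fa_{q-1}$. The group $\Gamma$ acts on both, and there is an equivariant birational morphism $\nu:Z\to Z_0$. Define a Cartier divisor $G$ on $Z_0$ by $\fa\cdot\sO_{Z_0}=\sO_{Z_0}(-G)$.
\end{ex}

\begin{prop}\label{p-toric}
Using the notation in \eqref{e-Z}, let $S$ be the singular locus of $Z_0$.
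\begin{enumerate}
\item $Z$ and $S$ are smooth, and $\nu$ is an isomorphism over $Z_0\setminus S$. \'Etale locally along $S$, the morphism $\nu$ is the product of $\A^r$ with a toric resolution of an isolated toric singularity $U$ of dimension $r$.
\item $K_Z=\mu^*K_P+2\nu^*G+\Delta$, where $\Delta$ is an effective divisor supported on $\nu^{-1}(S)$.
\item $R^i\mu_*\sO_Z=0$ for $i>0$, and $\mu_*\sO_Z(m\Delta)=\sO_P$ for $m\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
At a common zero of the $s_i$ not all $w_i$ vanish, since otherwise all $x_i$ would vanish too. After renumbering we may work in the chart $w_1=1$. Put
$$\tau=x_1^q+t,\qquad u_i=x_i-x_1w_i\quad(2\leq i\leq r).$$
Since $d\tau=dt$, the functions $\tau,u_2,\dots,u_r$ and $x_1,w_2,\dots,w_r$ define an \'etale morphism to $\A^r\times\A^r$. We have $s_1=\tau$ and $s_i=u_i^q+\tau w_i^q$ for $i\geq2$. Therefore
$$\fa=(\tau,u_2^q,\dots,u_r^q),\qquad\fa_j=(\tau)+(u_2,\dots,u_r)^j\quad(1\leq j<q).$$
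These are monomial ideals on the first factor. So $Z_0$ and $Z$ are pulled back from toric modifications of that factor, which we now describe.

Let $\be_1,\dots,\be_r$ be the standard basis of $\mathbb Z^r$, with $\be_1$ corresponding to $\tau$, and let $v_j=(j,1,\dots,1)$. At a point $(\alpha_1,\dots,\alpha_r)$ of the positive orthant, the order function of $\fa_j$ is $\min\{\alpha_1,j\alpha_2,\dots,j\alpha_r\}$. That of $\fa$ is given by the same formula with $j=q$. The fans we need consist of the domains of linearity of these functions.

For $2\leq i\leq r$, let $I_i=\{\be_l\mid l\ne1,i\}$. The maximal cones for $Z_0$ are
$$\langle v_q,\be_2,\dots,\be_r\rangle\quad\text{and}\quad\langle v_q,\be_1,I_i\rangle ,$$
and those for $Z$ are
$$\langle v_1,\be_2,\dots,\be_r\rangle,\quad\langle v_j,v_{j+1},I_i\rangle\ \ (1\leq j<q),\quad\text{and}\quad\langle v_q,\be_1,I_i\rangle .$$
All of these are unimodular except $\langle v_q,\be_2,\dots,\be_r\rangle$. This cone has index $q$, and its proper faces are unimodular, so it defines an isolated singularity $U$. The second fan subdivides this cone by the interior rays $v_1,\dots,v_{q-1}$ and leaves all other cones of the first fan unchanged. This proves (1).

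Let $E_j$ be the divisor corresponding to $v_j$, for $1\leq j\leq q$. Its discrepancy over $P$ is $j+(r-1)-1=j+q$, and its multiplicity in $\nu^*G$ is $j$. Hence
$$\Delta=\sum_{j=1}^{q}(q-j)E_j ,$$
in which $E_q$ does not occur. This proves (2). Finally, (3) holds because $\mu$ is \'etale locally toric and $\Delta$ is effective and $\mu$-exceptional.
\end{proof}

The next proposition is the heart of the construction. It says that $Z_0\to B$ is a Fano fibration whose anticanonical class fails to be nef by at most $\frac2qK_B$.

\begin{prop}\label{p-ample}
The $\Gamma$-linearized line bundle
$$\sA=L_B\otimes\omega_P^{-1}\otimes\sO_{Z_0}(-2G)$$
is ample on $Z_0$, and there is an equivariant isomorphism
\begin{equation}\label{eq-adj}
\omega_Z\otimes\nu^*\sA\simeq L_B\otimes\sO_Z(\Delta).
\end{equation}
\end{prop}

\begin{proof}
The isomorphism follows from (\ref{p-toric}.2). Let $\xi$ and $\phi$ be the numerical classes of $\sO_P(1)$ and of a fiber of $\pi$. Set
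$$H_1=q\xi-(\deg\Lambda)\phi-G,\qquad H_2=q\xi-(\deg\Lambda-\deg K_B)\phi .$$
The sections $s_i$ define a morphism $Z_0\to\P^{r-1}$, and $H_1$ is the pullback of the hyperplane class. Moreover $Z_0\to P\times\P^{r-1}$ is finite, since $Z_0$ is the normalization of the blow-up of $\fa$.

We claim that $H_2$ is nef on $P$. Let $Q=F^*V/\Lambda$. By (\ref{l-V}.2) we have $\deg Q=\deg\Lambda-\deg K_B$. Thus $F^*V\otimes Q^{-1}$ is an extension of $\sO_B$ by a line bundle of degree $\deg K_B>0$, and so it is nef. The class $H_2$ is that of $\sO_P(q)\otimes Q^{-1}$, which is a quotient of $\pi^*(F^*V\otimes Q^{-1})^{\oplus r}$. This proves the claim.

We have $-K_P\equiv(2q+4)\xi-(\deg K_B+(q+2)\deg V)\phi$. Using (\ref{l-V}.2) twice, we obtain
\begin{align*}
c_1(\sA)&\equiv2H_1+4\xi+(\deg L_B-2\deg V)\phi\\
&\equiv2H_1+\frac4qH_2+\Big(\deg L_B-\frac2q\deg K_B\Big)\phi .
\end{align*}
The coefficient of $\phi$ in the last line is positive by \eqref{eq-slack}. Since $H_2$ is nef and $\pi$-ample, the last two terms add up to an ample class on $P$. So $c_1(\sA)$ is the pullback of an ample class under the finite morphism $Z_0\to P\times\P^{r-1}$.
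\end{proof}

\begin{rem}
At a general point of $E_q$, with local equation $z$, we have $t=-x_1^q+z^q\tau'$ for a regular function $\tau'$. Thus $dt$ vanishes along the divisor $E_q$, which dominates $B$, and the general fiber of $Z\to B$ is not normal.
\end{rem}

It remains to add $\sA$ to the canonical class. Since $\sA$ need not have any sections, we do this with a family of Fermat hypersurfaces, which only requires a section of a high power of $\sA$.

\begin{ex}\label{e-X}
Let $a,a'$ be coprime positive integers prime to $p$, where $a=a'=1$ is allowed. Let $M=aa'e$ and $\epsilon\in\{0,1\}$. Consider variables $y_0,\dots,y_h$ with weights $a_i$ and characters $\chi_i$ of $\Gamma$, subject to the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $a_0=1$, $a_1=a$ and $\chi_0=\chi_1=1$, and $a_i\in\{a,a'\}$ for $i\geq2$.
\item For each weight in $\{a,a'\}$, each nontrivial character occurs exactly $M$ times among the $y_i$ of that weight with $i\geq2$, and the trivial character occurs at least $M$ times.
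\item The integer $d=\epsilon+\sum a_i$ is prime to $p$ and divisible by $M$. It is also large enough for \eqref{l-bertini} to apply with $D=d/a$ to $\sA$ and the subschemes $S$ and $Z_0\setminus S$.
\end{enumerate}
Let $\sigma\in H^0(Z_0,\sA^{d/a})^\Gamma$ be a section given by \eqref{l-bertini}. Its pullback to $Z$ has a smooth zero divisor. This is clear away from $\nu^{-1}(S)$. Along $\nu^{-1}(S)$ it follows from the product structure in (\ref{p-toric}.1), since the differential of $\sigma$ along the factor $\A^r$ is nonzero at each zero of $\sigma$ on $S$.

On $Z$ consider the vector bundle
$$\sE=\sO_Z\,y_0\oplus\nu^*\!\sA\,y_1\oplus\sO_Z\,y_2\oplus\dots\oplus\sO_Z\,y_h ,$$
where $(\lambda,\gamma)\in\Gm\times\Gamma$ acts on $y_i$ by $\lambda^{a_i}\chi_i(\gamma)$. By (b) the product of the $\chi_i$ is trivial, so $\det\sE\simeq\nu^*\sA$ as $\Gamma$-linearized bundles. The section
$$\Psi=\sigma\,y_1^{d/a}+\sum_{i\neq1}y_i^{d/a_i}$$
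of $\Sym\sE$ is $\Gamma$-invariant and homogeneous of degree $d$. Let
$$\sR=\bigoplus_{j\geq0}\sR_j=\Sym\sE/(\Psi),$$
and let $T$ be the complement of the zero section in $\Spec_Z\sR$. The stack $\sX=[T/(\Gm\times\Gamma)]$ has the projective coarse space $\overline X=(\Proj_Z\sR)/\Gamma$. This space maps to $B/\Gamma=C$ and has dimension $2r+h-1$.
\end{ex}

\begin{prop}\label{p-X}
Using the notation in \eqref{e-X}, $\overline X$ has a projective resolution $X$ such that the induced morphism $f:X\to C$ satisfies $R^1f_*\sO_X=0$ and, compatibly with multiplication,
\begin{equation}\label{eq-push}
f_*\omega_X^m\simeq\Big((\beta\circ\pi\circ\mu)_*\big(\sR_{m\epsilon}\otimes L_B^m\otimes\sO_Z(m\Delta)\big)\Big)^\Gamma\qquad(m\geq0).
\end{equation}
In particular, $f_*\omega_X^m\simeq L^m$ whenever $m\epsilon<\min\{a,a'\}$.
\end{prop}

\begin{proof}
We first check that $T$ is smooth. If $y_i\neq0$ at a point of $T$ for some $i\ne1$, then $\partial\Psi/\partial y_i\neq0$ there, because $p\nmid d$. Otherwise $y_1\neq0$ and $\sigma=0$, and then $d\Psi=y_1^{d/a}d\sigma\neq0$.

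The fibers of $\Spec_Z\sR\to Z$ are hypersurfaces of dimension $h\geq3$. So $\Spec_Z\sR$ has depth at least $3$ along the zero section, and the projection $\varphi:T\to Z$ satisfies
\begin{equation}\label{eq-depth}
\varphi_*\sO_T=\sR,\qquad R^1\varphi_*\sO_T=0 .
\end{equation}
In particular $T$ is connected.

Next we verify the hypotheses of \eqref{l-quot}. Suppose that $\eta=(\lambda,\gamma)\neq1$ fixes a point of $T$. Some $y_i$ is nonzero at this point, and $\eta^e=(\lambda^e,1)$, so $\lambda^{ea_i}=1$. Hence the order of $\eta$ divides $M$, and $\lambda^d=1$.

If $\gamma\neq1$, then $\lambda^a\chi(\gamma)\neq1$ for some character $\chi$. If $\gamma=1$, then $\lambda^a\neq1$ or $\lambda^{a'}\neq1$. In either case, (b) shows that at least $M$ of the functions $y_2,\dots,y_h$ are eigenfunctions of $\eta$ with eigenvalue different from $1$. These functions vanish at the fixed point. Both $d\Psi$ and the direction of the $\Gm$-orbit are fixed by $\eta$, so the differentials of these functions give independent eigenvectors in the cotangent space of $\sX$. Thus \eqref{l-quot} applies, and we let $X$ be the resolution it provides.

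By adjunction, $\omega_T$ is the pullback of $\omega_Z\otimes\det\sE$, with its generator placed in degree $\sum a_i-d=-\epsilon$. The pullback of $\omega_\sX$ to $T$ is $\omega_T$. By \eqref{eq-depth} and \eqref{eq-adj}, the $\Gm$-invariant part of $\varphi_*\omega_T^m$ is therefore
$$\sR_{m\epsilon}\otimes(\omega_Z\otimes\nu^*\sA)^m\simeq\sR_{m\epsilon}\otimes L_B^m\otimes\sO_Z(m\Delta).$$
Together with \eqref{l-quot}, this gives \eqref{eq-push}.

Similarly, $R^1f_*\sO_X$ is the invariant part of the first direct image of $\sO_T$ on $C$. This vanishes by \eqref{eq-depth} and (\ref{p-toric}.3), since $\pi$ is a projective bundle and $\beta$ is finite.

Finally, if $m\epsilon<\min\{a,a'\}$, then $\sR_{m\epsilon}=\sO_Z\,y_0^{m\epsilon}$. By (\ref{p-toric}.3), the right hand side of \eqref{eq-push} is then $(\beta_*\beta^*L^m)^\Gamma=L^m$.
\end{proof}

\section{Main result}

\begin{proof}[Proof of \eqref{t-2}]
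In both cases $X$ will be given by \eqref{p-X}. So $f$ is a fibration with $R^1f_*\sO_X=0$, and the description of $\Alb X$ follows from \eqref{l-pic}.

(1) In \eqref{e-X} take $a=a'=1$ and $\epsilon=0$, and let $h+1=d$ be a large multiple of $e$ that is prime to $p$. Then (a)--(c) can be satisfied, and \eqref{p-X} gives $\bigoplus f_*\omega_X^m\simeq\bigoplus L^m$.

The bundle $\sE$ and the equation $\Psi$ are pulled back from $Z_0$. Performing the construction of \eqref{e-X} over $Z_0$ gives a variety $T_0$ and a projective quotient $X_0=T_0/(\Gm\times\Gamma)$. There are a birational morphism $X\to X_0$ and a morphism $f_0:X_0\to C$, which is a fibration because $f$ is.

The Jacobian computation in the proof of \eqref{p-X} shows that $T_0$ is smooth over $Z_0\setminus S$. Applied to $\sigma|_S$, it shows that the part of $T_0$ lying over $S$ is smooth as well. By (\ref{p-toric}.1), near this part $T_0$ is \'etale locally smooth over the toric variety $U$. Hence $T_0$ is strongly $F$-regular. So is $X_0$, because its affine coordinate rings are rings of invariants of a linearly reductive group, and thus direct summands of those of $T_0$ \cite{HH89}. In particular $X_0$ is normal and Cohen--Macaulay.

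Away from the locus over $S$ and the locus with nontrivial stabilizers, $X_0$ is isomorphic to an open substack of $\sX$ on which the canonical bundle is the pullback of $L$. Both loci have codimension at least $2$. Therefore $\omega_{X_0}\simeq f_0^*L$, and $X_0$ is Gorenstein.

Since $f_*\omega_X\simeq L$, the bundle $\omega_X\otimes f^*L^{-1}$ has a nonzero section. Its divisor pushes forward to an effective divisor on $X_0$ that is linearly trivial, hence zero. So it is the discrepancy divisor of $X\to X_0$, and $X_0$ has canonical singularities.

(2) Choose $a>N$ with $a\equiv-1\pmod{2p}$, and let $a'=a+2$ and $\epsilon=1$. Then $a$ and $a'$ are odd, coprime and prime to $p$, so $M$ is odd and prime to $p$. Let $h=n-2r+1$, which is odd. If exactly $h'$ of the variables $y_1,\dots,y_h$ have weight $a'$, then
$$d=2+ha+2h' .$$
We can choose $h'$ with $eM\leq h'\leq eM+pM$ such that $M\mid d$ and $p\nmid d$. For $p$ odd this follows from the Chinese remainder theorem, and for $p=2$ the integer $d$ is automatically odd. If $n$ is large, then (a)--(c) can be satisfied. By \eqref{p-X} we obtain $X$ of dimension $n$ with $f_*\omega_X^m\simeq L^m$ for $m\leq N$.

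It remains to see that $X$ is of general type. Let $m$ be a multiple of $M$, so large that $L^m$ has a nonzero section $s$ and $\sA^{m/a}$ descends to a very ample bundle on $Z_0/\Gamma$. By \eqref{eq-push}, the expressions
$$s\,y_i^{m/a_i}\quad(i\neq1)\qquad\text{and}\qquad s\,\sigma'y_1^{m/a}\quad\big(\sigma'\in H^0(Z_0,\sA^{m/a})^\Gamma\big)$$
are sections of $\omega_X^m$. The field generated by their ratios contains $k(Z_0/\Gamma)$, the functions $y_i^{m/a_i}/y_0^m$ for $i\neq 1$, and the functions $\sigma'y_1^{m/a}/y_0^m$. The function field of $\Proj_Z\sR$ is algebraic over it, and hence so is $k(X)$. Thus $\kappa(X)=\dim X$.
\end{proof}

\begin{proof}[Proof of \eqref{c-1}]
If $\deg L>0$, apply (\ref{t-2}.1). Conversely, suppose that $f_0$ exists and $\deg L\leq0$. Then $-K_{X_0}$ is a nef Cartier divisor on a strongly $F$-regular projective variety. By the main theorem of \cite{EP23}, the Albanese morphism of such a variety is surjective. It follows that the image of $X_0$ in the Jacobian of $C$ is a translate of an abelian subvariety. This is impossible, since the image is a curve of genus at least $2$.
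\end{proof}

\begin{lem}\label{l-cover}
For every $N\geq1$ there exist a smooth projective curve $C$ of even genus $g\geq2$ and a line bundle $L$ of degree $1$ on $C$ with the following property. For every sufficiently large prime $\ell$ there is a connected \'etale cover $\delta:C'\to C$ of degree $\ell$ such that $h^0(C',\delta^*L^m)=1$ for $1\leq m\leq N$.
\end{lem}

\begin{proof}
Let $C$ be a smooth plane curve whose degree is at least $N+3$ and congruent to $1$ modulo $4$. Its genus $g$ is even. Let $L=\sO_C(c)$ for a point $c\in C$. Any subscheme of length $N+1$ imposes independent conditions on plane curves of degree at least $N$, and hence on $|K_C|$. It follows that $g\geq N+1$, and that $h^0(L^m)=1$ for $1\leq m\leq N$.

The closed set $W=\{\alpha\in\Pic^0(C)\mid h^0(L^N\otimes\alpha)\neq0\}$ is the image of the $N$-th symmetric product of $C$. It is therefore irreducible of dimension $N$. Let $H_1,\dots,H_N$ be general divisors through the origin in a symmetric very ample linear system $|H|$ on $\Pic^0(C)$. The $\ell$-torsion points of $W$ lie in the finite set $W\cap[\ell]^{-1}H_1\cap\dots\cap[\ell]^{-1}H_N$. So there are at most $\ell^{2N}(H^N\cdot W)$ of them.

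On the other hand, for $\ell\ne p$ the group $\Pic^0(C)$ has more than $\ell^{2g-1}\geq\ell^{2N+1}$ subgroups of order $\ell$, and any two of them meet only in the origin. Hence for large $\ell$ one of these subgroups, say $K$, meets $W$ only in the origin. Let $\delta:C'\to C$ be the connected \'etale cover with $\delta_*\sO_{C'}=\bigoplus_{\alpha\in K}\alpha$. As $L^m\subset L^N$ for $m\leq N$, we get
$$h^0(C',\delta^*L^m)=\sum_{\alpha\in K}h^0(C,L^m\otimes\alpha)=h^0(C,L^m)=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{t-1}]
Let $C$ and $L$ be as in \eqref{l-cover}. For a large even $n$ let $f:X\to C$ be given by (\ref{t-2}.2), and for a large prime $\ell$ let $\delta:C'\to C$ be given by \eqref{l-cover}. Then $X'=X\times_CC'$ is a connected \'etale cover of $X$, so it is a smooth projective variety of general type and dimension $n$.

By flat base change, $f':X'\to C'$ is a fibration with $R^1f'_*\sO_{X'}=0$ and $f'_*\omega_{X'}^m\simeq\delta^*L^m$ for $m\leq N$. Hence $P_1(X')=\dots=P_N(X')=1$. By \eqref{l-pic}, the Picard scheme of $X'$ is reduced, the Albanese image of $X'$ is $C'$, and
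$$\dim\Alb X'=1+\ell(g-1).$$
Fixing $n$ and letting $\ell$ grow gives the first assertion. Since $g$ is even and $\ell$ is odd, the number $1+\ell(g-1)$ is even. So we may instead choose $\ell$ first and take $n=1+\ell(g-1)$, which gives the second.
\end{proof}

\begin{thebibliography}{CEKZ21}

\bibitem[BPT13]{BPT13} E.~Ballico, R.~Pignatelli and L.~Tasin, \emph{Weighted hypersurfaces with either assigned volume or many vanishing plurigenera}, Comm. Algebra \textbf{41} (2013).

\bibitem[Bau25]{Bau25} J.~Baudin, \emph{Effective characterization of ordinary abelian varieties, and beyond}, arXiv:2510.19706.

\bibitem[BM26]{BM26} J.~Baudin and G.~Martin, \emph{Enriques' characterization of Abelian surfaces in positive characteristic}, arXiv:2605.20010.

\bibitem[Ber17]{Ber17} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017).

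\bibitem[CEKZ21]{CEKZ21} P.~Cascini, S.~Ejiri, J.~Koll\'ar and L.~Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem[CR11]{CR11} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011).

\bibitem[CH01]{CH01} J.~A. Chen and C.~D. Hacon, \emph{Characterization of abelian varieties}, Invent. Math. \textbf{143} (2001).

\bibitem[EL97]{EL97} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[EP23]{EP23} S.~Ejiri and Zs.~Patakfalvi, \emph{The Demailly--Peternell--Schneider conjecture is true in positive characteristic}, arXiv:2305.02157.

\bibitem[Fil18]{Fil18} S.~Filipazzi, \emph{Generic vanishing fails for surfaces in positive characteristic}, Boll. Unione Mat. Ital. \textbf{11} (2018).

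\bibitem[Fuj78]{Fuj78} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem[Ful69]{Ful69} W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. (2) \textbf{90} (1969).

\bibitem[GL87]{GL87} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987).

\bibitem[HK12]{HK12} C.~D. Hacon and S.~J. Kov\'acs, \emph{Generic vanishing fails for singular varieties and in characteristic $p>0$}, arXiv:1212.5105.

\bibitem[HP16]{HP16} C.~D. Hacon and Zs.~Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016).

\bibitem[HPZ19]{HPZ19} C.~D. Hacon, Zs.~Patakfalvi and L.~Zhang, \emph{Birational characterization of abelian varieties and ordinary abelian varieties in characteristic $p>0$}, Duke Math. J. \textbf{168} (2019).

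\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[Hos20]{Hos20} Y.~Hoshi, \emph{Frobenius-projective structures on curves in positive characteristic}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020).

\bibitem[Kaw81]{Kaw81} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981).

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. (2) \textbf{123} (1986).

\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[Lai11]{Lai11} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011).

\bibitem[Muk13]{Muk13} S.~Mukai, \emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics}, Kyoto J. Math. \textbf{53} (2013).

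\bibitem[PS14]{PS14} M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Ray78]{Ray78} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, in: C.~P. Ramanujam---a tribute, Springer, 1978.

\bibitem[SY20]{SY20} Y.~Sugiyama and S.~Yasuda, \emph{Belyi's theorem in characteristic two}, Compos. Math. \textbf{156} (2020).

\bibitem[Wit21]{Wit21} J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021).

\end{thebibliography}
\end{document}
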